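\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\uO}{\underline{\Omega}}
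\newcommand{\oZ}{\overline Z}
\newcommand{\oM}{\overline M}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MHM}{MHM}
\newcommand{\Om}[4]{\Omega^{#1}_{(#2,!#3,*#4)}}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2.2em}
\title{On the Hodge theory of conical triples and a sharp criterion for degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We extend the $E_1$-degeneration of the logarithmic Hodge--de Rham spectral sequence from toroidal triples $(X,!B,*C)$ to triples with quasi-homogeneous local models. The only requirement is that, on each model, the logarithmic forms have nonnegative weights and their local cohomology has nonpositive weights. This condition is optimal: it defines the largest local class of such triples that is stable under finite quotients and on whose proper members degeneration holds. We also obtain degeneration for all proper log canonical surface pairs with reduced boundary, and a vanishing theorem of Akizuki--Nakano type. The proof realizes the logarithmic de Rham complex in the base change of the derived category of mixed Hodge modules along the Deligne splitting.
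\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a normal complex variety of dimension $n$, with reduced Weil divisors $B$ and $C$ that share no component. As in~\cite{Wei24}, we call $(X,!B,*C)$ a \emph{triple}. Let $j\colon X^\circ\hookrightarrow X$ be the largest open subset on which both $X$ and $B+C$ are smooth. The reflexive sheaves
\[
 \Om{p}{X}{B}{C}=j_*\bigl(\Omega^p_{X^\circ}(\log(B+C))(-B)\bigr)
\]
form a complex, and its filtration by degree gives a spectral sequence
\begin{equation}\label{eq:ss}
 E_1^{p,q}=H^q(X,\Om{p}{X}{B}{C})\quad\Longrightarrow\quad
 \mathbb H^{p+q}(X,\Om{\bullet}{X}{B}{C}).
\end{equation}
For a smooth proper variety with normal crossing boundary, its degeneration is classical~\cite{Del71,DI87}. A triple is \emph{toroidal} if it is \'etale locally a toric variety with invariant $B$ and $C$. Our starting point is the following theorem of Wei.

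\begin{theorem}[{\cite[Theorem~1.4]{Wei24}}]\label{thm:wei}
For a proper toroidal triple, \eqref{eq:ss} degenerates at $E_1$.
\end{theorem}

Some hypothesis on the singularities is needed. J\"order found a projective threefold with one quasi-homogeneous terminal singularity for which degeneration fails with $B=C=0$~\cite{Jor14}. Which local models can take the place of toric varieties? We answer this question for all quasi-homogeneous models.

\begin{definition}\label{def:balanced}
A \emph{cone} is a triple $(Z,!B,*C)$ with $Z=\Spec R$, where $R=\bigoplus_{k\geq0}R_k$, $R_0=\C$, and the ideals of $B$ and $C$ are homogeneous. The module $\Gamma^p=\Gamma(Z,\Om{p}{Z}{B}{C})$ is graded by weight, with $df$ of the same weight as $f$. The vertex $v$ is \emph{balanced} if, for all $p$ and $q$,
\begin{equation}\label{eq:balanced}
 \Gamma^p_k=0\quad\text{for }k<0,\qquad\qquad H^q_v(\Gamma^p)_k=0\quad\text{for }k>0 .
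\end{equation}
A \emph{chart} of a triple at a point $x$ is a cone $Z$ such that $(X,x)$ and $(Z,v)$ have a common \'etale neighborhood on which the marked divisors agree. The triple is \emph{conical} if every point has a chart. It is \emph{balanced} if every point has a chart with balanced vertex.
\end{definition}

Toroidal triples are balanced (Corollary~\ref{cor:examples}), so the next theorem contains Theorem~\ref{thm:wei}. It also admits certain isolated singularities that need not be quasi-homogeneous.

\begin{theorem}\label{thm:degeneration}
For a proper balanced triple, \eqref{eq:ss} degenerates at $E_1$. More generally, it degenerates for a proper triple if every point $x$ satisfies one of the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a chart at $x$ with balanced vertex.
\item The point $x$ is an isolated singularity of $X$ outside $B+C$, and $R^q\pi_*\Omega^p_Y(\log E)(-E)=0$ for all $p$ and all $q>0$. Here $\pi$ is a resolution of a neighborhood of $x$, which is an isomorphism away from $x$ and has simple normal crossing exceptional divisor $E\subset Y$.
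\end{enumerate}
\end{theorem}

Theorem~\ref{thm:wei} was preceded by the toroidal cases $B=C=0$~\cite{GNPP88,Dan91}, $C=0$~\cite{Amb18} and $B=0$~\cite{FFR21}, the last of which settled a conjecture of Danilov~\cite{Dan78}. Fujino treated complete toric varieties~\cite{Fuj08}. Outside the toroidal setting, Steenbrink treated quotient singularities~\cite{Ste77}, and J\"order treated surfaces with rational singularities and empty boundary~\cite{Jor14}. When $B=C=0$ and the graded pieces of the Du Bois complex are the sheaves of reflexive forms, degeneration follows from~\cite{DB81}. For cones, the higher cohomology of these pieces is governed by Bott vanishing~\cite{SVV23,PSh24}. That argument already fails for the cone over an elliptic curve, where the top piece is not reflexive. For one-parameter families, Felten and Zach ask which non-toroidal log singularities force degeneration, and they find examples by computation~\cite{FZ26}.

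We next show that condition~\eqref{eq:balanced} cannot be weakened. The \emph{projective closure} of a cone is the triple on $\oZ=\Proj R[s]$, $\deg s=1$, marked by the closures of $B$ and $C$. Call a class of triples \emph{local} if it contains every triple each of whose points has a common \'etale neighborhood with a point of some member. Call it \emph{stable under finite quotients} if it contains $(X/G,!B/G,*C/G)$ whenever a finite group $G$ acts on an affine member $(X,!B,*C)$.

\begin{theorem}\label{thm:sharp}
For a conical triple, not necessarily proper, the following are equivalent.
\begin{enumerate}
\item The triple is balanced.
\item Every chart has balanced vertex.
\item Every point has a chart whose projective closure has degenerate spectral sequence~\eqref{eq:ss}.
\end{enumerate}
The balanced triples form the largest class of conical triples which is local, is stable under finite quotients, and has degenerate spectral sequence on all its proper members.
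\end{theorem}

In particular, degeneration on a proper conical triple follows from degeneration on the projective closures of its charts. The criterion has to be stated for classes: Example~\ref{ex:nonlocal} gives two projective triples with the same singularities, only one of which has degenerate spectral sequence. For non-conical singularities, we prove sufficient conditions only.

The criterion is easy to check, and it does not force the singularities to be rational, log canonical or Cohen--Macaulay.

\begin{corollary}\label{cor:examples}
The following triples are balanced, as are their products and finite quotients.
\begin{enumerate}
\item Toroidal triples.
\item The cone over any smooth projective triple with simple normal crossing boundary, with respect to a sufficiently high power of any ample line bundle.
\item The cone, with $B=C=0$, over a smooth projective variety satisfying Bott vanishing, for instance an abelian variety, with respect to any ample line bundle.
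\item Triples $(X,!0,*C)$ with $X$ a smooth threefold and $C$ a surface with Du Val singularities.
\end{enumerate}
Hence~\eqref{eq:ss} degenerates for every proper triple that is locally modeled on these. It also degenerates whenever $(X,B+C)$ is a proper log canonical surface pair.
\end{corollary}

Wei realizes the logarithmic complex by a complex of mixed Hodge modules, using a small modification and subdivisions of fans. We also construct a realization, but by truncation. Take the constant sheaf with the prescribed boundary conditions on $X^\circ$, and let $N$ be its direct image on $X$. We wish to keep only the subspace $F^kH^k$ of the degree-$k$ cohomology of each stalk of $N$. This need not be a Hodge substructure: for the cone over an elliptic curve and $k=1$, it is the line $H^{1,0}$. We therefore pass to a category $\cG(X)$ in which mixed Hodge structures are split by Deligne's grading. The filtered de Rham functor $\DR$ extends to $\cG(X)$, and Saito's strictness theorem survives.

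\begin{theorem}\label{thm:realization}
Suppose that every point of a triple satisfies \textup{(a)} or \textup{(b)}. Then there is an object $M_X\in\cG(X)$ whose filtered de Rham complex is the analytification of $\Om{\bullet}{X}{B}{C}$. If $X$ is projective and $L$ is an ample line bundle, then
\[
 H^q\bigl(X,\Om{p}{X}{B}{C}\otimes L\bigr)=0\qquad\text{for }p+q>n.
\]
\end{theorem}

The definition of $\cG(X)$ follows the construction of graded $\ell$-adic sheaves by Ho and Li, who also suggest an analogue for Hodge modules graded by weight~\cite{HL22}. The truncation is in the spirit of Morel's weight truncations~\cite{Mor08}. Induction over the strata of a locally quasi-homogeneous divisor goes back to~\cite{CNM96}.

Section~\ref{sec:prelim} computes the cohomology of a projective closure and recalls the logarithmic stratification and the results of Saito that we use. Section~\ref{sec:graded} introduces $\cG(X)$. In Section~\ref{sec:realization}, we construct the truncation, compute it at a balanced vertex, and deduce Theorems~\ref{thm:degeneration} and~\ref{thm:realization}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp} and Corollary~\ref{cor:examples}.

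\section{Preliminaries}\label{sec:prelim}

Varieties are separated and equidimensional, and they may be disconnected. Points are closed. When the markings are understood, we write $X$ for the triple and $\cW^p_X$ for $\Om{p}{X}{B}{C}$. We place $p$-forms in degree $p$. By Artin approximation, an isomorphism of completed local rings that respects the ideals of $B$ and $C$ gives a common \'etale neighborhood of triples; see~\cite{Art69} and~\cite[Section~2]{Wei24}.

\subsection{Logarithmic forms of conical triples}\label{sec:forms}

Let $g\colon X'\to X$ be a finite surjection, and mark $X'$ by the reduced inverse images of $B$ and $C$. Pullback embeds $\cW^p_X$ in $g_*\cW^p_{X'}$, and the normalized trace splits this embedding. If $X=X'/G$, the image is the sheaf of invariants. By reflexivity, these assertions need only be checked in codimension one, where $g$ is \'etale locally a power map in one coordinate. Extension from $X^\circ\times X'^\circ$ similarly gives $\cW^p_{X\times X'}=\bigoplus_{a+b=p}\cW^a_X\boxtimes\cW^b_{X'}$ for any two triples.

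Let $Z=\Spec R$ be a cone of positive dimension, and let $H=\oZ\setminus Z$. Write $\oZ^*$ for the triple $(\oZ,!\overline B,*(\overline C+H))$. For $0\neq f\in R_m$ with $m>0$, put $T_f=\Spec R/(f-1)$. The affine open sets $\oZ_f=\{f\neq0\}$ cover $\oZ\setminus\{v\}$, and
\begin{equation}\label{eq:infinity}
 g\colon T_f\times\A^1\longrightarrow\oZ_f,\qquad (w,s)\longmapsto[w:s],
\end{equation}
is the quotient by $\mu_m$. Over $Z_f=\oZ_f\cap Z$, it restricts to an \'etale cover $T_f\times\Gm\to Z_f$. The inverse images of $B$ and $C$ come from $T_f$, which is thus a triple. The coordinate $s$ has weight $-1$.

\begin{lemma}\label{lem:closure}
Let $\cW^p$ be either $\cW^p_{\oZ}$ or $\cW^p_{\oZ^*}$. Then
\[
 R\Gamma(\oZ,\cW^p)_k\simeq\Gamma^p_k\quad(k<0),\qquad
 R\Gamma(\oZ,\cW^p)_k\simeq R\Gamma_v(\Gamma^p)_k\quad(k>0).
\]
For $\oZ^*$, the first formula also holds when $k=0$. Consequently:
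\begin{enumerate}
\item if the vertex is balanced, then $H^q(\oZ,\cW^p_{\oZ^*})=0$ for all $q>0$;
\item if~\eqref{eq:ss} degenerates for $\oZ$ or for $\oZ^*$, then the vertex is balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
A section of weight $k$ on $Z_f$ is an invariant form $s^{-k}(\alpha+\beta\wedge ds/s)$, with $\alpha$ and $\beta$ sections of $\cW^\bullet_{T_f}$. Restriction from $\oZ_f$ to $Z_f$ is therefore bijective in weight $k<0$, and also in weight $0$ for $\oZ^*$. In weight $k>0$, there are no nonzero sections on $\oZ_f$. By a \v Cech computation, $R\Gamma(\oZ\setminus\{v\},\cW^p)_k$ equals $R\Gamma(Z\setminus\{v\},\cW^p)_k$ in the first case and vanishes in the second. The Mayer--Vietoris triangle of $\oZ=Z\cup(\oZ\setminus\{v\})$ gives the formulas, and (1) follows.

Contraction with the Euler vector field preserves $\cW^\bullet$. By Cartan's formula, the \v Cech--de Rham complex of an invariant affine cover is acyclic in every weight $k\neq0$. Degeneration then forces $E_1$ to vanish in these weights, which is~\eqref{eq:balanced}.
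\end{proof}

\subsection{The logarithmic stratification}\label{sec:strata}

A vector field on $X$ is \emph{logarithmic} if it preserves the ideals of $B$ and $C$. Let $r(x)$ be the dimension of the subspace of $T_xX$ spanned by the germs of logarithmic vector fields. Locally, $r$ is the rank of a matrix of regular functions, so $\{r\geq d\}$ is Zariski open. The function $r$ is invariant under \'etale maps, and it increases by one under product with $\A^1$. Following K.~Saito~\cite{KSai80}, we call the triple \emph{holonomic} if $S_d=\{r=d\}$ has dimension at most $d$ for every $d$.

Suppose that $f(x)=0$ and $(\xi f)(x)\neq0$ for a logarithmic field $\xi$. The flow of $\xi/\xi f$ identifies the marked analytic germ of $X$ with that of $\{f=0\}\times\A^1$. After $d=r(x)$ such steps, we obtain a common \'etale neighborhood of
\begin{equation}\label{eq:product}
 (X,x)\quad\text{and}\quad(T\times\A^d,(t,0)),\qquad\text{with } r_T(t)=0 .
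\end{equation}
If $X$ is holonomic, then $t$ is isolated in $\{r_T=0\}$. Thus $S_d$ is smooth and corresponds locally to $\{t\}\times\A^d$.

\begin{lemma}\label{lem:slice}
A cone $Z$ with $r(v)=d$ is a product of cones $Z'\times\A^d$, where $\A^d$ is unmarked and $r_{Z'}$ vanishes exactly at the vertex $v'$. The vertex $v$ is balanced if and only if $v'$ is. A triple all of whose points satisfy \textup{(b)} or have a chart is holonomic.
\end{lemma}

\begin{proof}
If $d>0$, there are a homogeneous logarithmic field $\xi$ and a homogeneous $f\in R$ with $(\xi f)(v)\neq0$. After scaling, $\xi f=1$. Then $\xi$ has negative weight and is locally nilpotent. Taylor's formula gives $R=(\ker\xi)[f]$, and the $\xi$-stable ideals of $B$ and $C$ are extended from $\ker\xi$. Repeating this gives the product. The Euler field of $Z'$ vanishes only at $v'$.

On $\A^1$, the least weight of a form is zero, attained by $1$. The greatest weight in local cohomology is also zero, attained by $df/f$. The K\"unneth formula now gives the second assertion.

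The product shows that $S_{r(x)}$ has dimension $r(x)$ near any point $x$ with a chart. At a point of type (b), we have $r(x)=0$ by~\eqref{eq:product}, while $r=n$ at all other points nearby.
\end{proof}

Every point of a cone can be moved into any neighborhood of the vertex by the $\Gm$-action. Hence each point of a chart of $X$ has a common \'etale neighborhood with a point of $X$. We use this repeatedly.

\subsection{Saito's mixed Hodge modules}\label{sec:saito}

Put $\cD(X)=D^b\MHM(X)$, with rational coefficients~\cite{Sai90}. Write $K_\C$ for the complexified constructible realization of $K\in\cD(X)$. The filtered de Rham complex $\DR(K)$ is an object of the filtered derived category of sheaves on $X^{\mathrm{an}}$, with underlying complex $K_\C$. We use decreasing filtrations and put
\[
 \uO^p(K)=\Gr^p_F\DR(K)[p],
\]
so that $\uO^p(\Q^H_X)=\Omega^p_X$ for smooth $X$. If $X$ is quasi-projective, we regard $\uO^p(K)$ as a complex of algebraic coherent sheaves. We need the following results.
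\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=2.8em]
\item The functor $\DR$ commutes with proper direct image~\cite{Sai88,Sai00}. For proper $X$, the complex $R\Gamma(X,\DR K)$ is therefore strict and induces the Hodge filtration of $H^*(X,K_\C)$.
\item Let $D=D'+D''$ be a simple normal crossing divisor on a smooth variety $Y$. Extend $\Q^H_{Y\setminus D}$ by zero across $D'$ and by direct image across $D''$. The result does not depend on the order, and its de Rham complex is $\Omega^\bullet_Y(\log D)(-D')$; see~\cite[Theorem~2.7]{Wei24}.
\item Let $V$ be an admissible variation of mixed Hodge structure on $Y\setminus D$, placed so that $V_\C$ is a sheaf in degree zero. Its extension by zero has de Rham complex $\Omega^\bullet_Y(\log D)\otimes\cV$, naturally in $V$. Here $\cV$ is the filtered Deligne extension with residue eigenvalues in $(0,1]$~\cite[3.10--3.11]{Sai90}.
\item If $X$ is projective, $L$ is ample and $K\in\MHM(X)$, then $\mathbb H^i(X,\Gr^p_F\DR(K)\otimes L)=0$ for $i>0$~\cite[Proposition~2.33]{Sai90}.
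\end{enumerate}

We also need the construction of $\DR$ on the level of complexes; see~\cite[\S\S2.1--2.3]{Sai88} and~\cite{Sai00}. For a closed embedding in a smooth variety $P$, it is the complex $\DR_P(K)$ of the underlying filtered right $\mathcal D_P$-module. A projection $P\times P'\to P'$ that induces a finite map $g$ on the support of $K$ gives a natural filtered quasi-isomorphism
\begin{equation}\label{eq:trace}
 g_*\DR_{P\times P'}(K)\longrightarrow\DR_{P'}(g_*K).
\end{equation}
For general $X$, take a finite affine cover $(U_i)$ with embeddings $U_i\subset P_i$, and embed each intersection $U_I$ in $P_I=\prod_{i\in I}P_i$. The extensions by zero of the complexes $\DR_{P_I}(K|_{U_I})$, with the maps~\eqref{eq:trace}, form a \v Cech complex whose total complex is $\DR(K)$. This is an exact functor on $\MHM(X)$. The functor and the maps~\eqref{eq:trace} commute termwise with tensor product by a mixed Hodge structure.

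\section{Graded Hodge complexes}\label{sec:graded}

\subsection{Base change along the Deligne splitting}

For a mixed Hodge structure $U$, let $U_\C=\bigoplus I^{p,q}$ be the Deligne splitting~\cite[1.2.11]{Del71}, and put $J^pU=\bigoplus_qI^{p,q}$. Then $J$ is an exact tensor functor to the category $\mathrm{Vec}^{\gr}$ of finite-dimensional graded complex vector spaces, and
\begin{equation}\label{eq:split}
 F^pU_\C=\bigoplus_{b\geq p}J^bU .
\end{equation}
We regard derived categories as stable $\infty$-categories. The exact action of mixed Hodge structures on $\MHM(X)$ makes $\cD(X)$ a module over $\cD(\pt)$. Define
\[
 \cG(X)=\cD(X)\otimes_{\cD(\pt)}D^b(\mathrm{Vec}^{\gr}),
\]
where the tensor product is formed along $J$ among idempotent complete stable categories. Write $K\mapsto K^{\gr}$ for the functor $\cD(X)\to\cG(X)$. Every graded line is a Tate twist of the unit, so the objects $K^{\gr}$ generate $\cG(X)$ under cones and direct summands.

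Call a functor or natural transformation \emph{linear} if it is a morphism of $\cD(\pt)$-modules. Linear functors and transformations extend to the categories $\cG$ by base change. Smooth pullback, finite direct image and external product with a fixed object are linear, since they are defined termwise on complexes. So is $a^*\colon U\mapsto U\otimes\Q^H_X$, where $a\colon X\to\pt$. All objects of $\cD(\pt)$ are dualizable, so adjoints of linear functors are linear. We thus obtain on $\cG$ the functor $a_*$ and the functors $u^*,u_*,u_!$ for locally closed immersions $u$, with their adjunctions and localization triangles.

By Section~\ref{sec:saito}, $\DR$ is linear, where $U$ acts on filtered complexes through $(U_\C,F)$. By~\eqref{eq:split}, this action factors through $J$. Hence $\DR$ extends to $\cG(X)$, and so do $K_\C$ and the coherent complexes $\uO^p(K)$. In local embeddings, the compatibilities of $\DR$ with \'etale pullback, finite direct image~\eqref{eq:trace} and external product~\cite[\S1]{MSS11} are given by linear maps of complexes. They therefore remain valid on $\cG$. We only use them locally.

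The first assertion below is the analogue of the formula for morphisms in~\cite{HL22}.

\begin{proposition}\label{prop:graded}
\leavevmode
\begin{enumerate}
\item For $K,K'\in\cD(X)$, realization identifies $\Hom_{\cG(X)}(K^{\gr},K'^{\gr})$ with the subspace $J^0$ of the mixed Hodge structure on $\Hom(K_\C,K'_\C)$. In particular, realization is faithful on direct summands of objects of the form $K^{\gr}$.
\item If $X$ is proper and $K\in\cG(X)$, then $R\Gamma(X,\DR K)$ is strict. Moreover, $\mathbb H^q(X,\uO^p(K))$ is the part of grading $p$ of $H^{p+q}(a_*K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The object $\mathbf H=a_*\mathcal Hom(K,K')$ represents $U\mapsto\Hom(U\otimes K,K')$ on $\cD(\pt)$, and it realizes to $R\Hom(K_\C,K'_\C)$. On ind-completions, $J$ has a right adjoint $J_*$, which is linear and preserves colimits. By base change of this adjunction, the right adjoint of $(-)^{\gr}$ sends $K'^{\gr}$ to $J_*\C\otimes K'$. Since $J_*\C$ is a filtered colimit of dualizable objects and $K$ is compact,
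\[
 \Hom(K^{\gr},K'^{\gr})=\Hom(K,J_*\C\otimes K')=\Hom(\Q,J_*\C\otimes\mathbf H)=\Hom(\C,J\mathbf H)=J^0H^0(\mathbf H).
\]
An element $h$ corresponds to the composite
\begin{equation}\label{eq:evaluation}
 K^{\gr}\xrightarrow{\ h\otimes1\ }J\mathbf H\otimes K^{\gr}=(\mathbf H\otimes K)^{\gr}\xrightarrow{\ \mathrm{ev}\ }K'^{\gr},
\end{equation}
whose realization is $h$.

(2) A linear transformation between linear functors on $\cD(\pt)$ is determined by its value on the unit, which can be chosen freely. The class $1\in F^0H^0(X,\C)=\mathbb H^0(X,F^0\DR\Q^H_X)$ thus gives a linear transformation $\DR(U)\to R\Gamma(X,\DR a^*U)$. Together with the counit, it gives a linear transformation
\[
 \theta_K\colon\DR(a_*K)\longrightarrow R\Gamma(X,\DR a^*a_*K)\longrightarrow R\Gamma(X,\DR K).
\]
For $K\in\cD(X)$, it induces the identity of $H^*(X,K_\C)$. Both sides are strict and induce the Hodge filtration by (S1), so $\theta_K$ is a filtered isomorphism. The extension of $\theta$ to $\cG(X)$ is then an isomorphism on generators, hence on all objects. For $K\in\cG(X)$, its source is a complex of graded vector spaces with the filtration defined by the grading. Both assertions follow.
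\end{proof}

\subsection{Cells}\label{sec:cells}

Let $u\colon S\hookrightarrow X$ be a smooth locally closed subvariety. Let $V$ be an admissible variation on $S$ that is \'etale locally constant as a variation. The Deligne splittings of its fibers give a decomposition $V_\C=\bigoplus_pJ^pV$ into local systems. Evaluation at one point of each component of $S$ is an injective morphism of mixed Hodge structures on $\Hom(V_\C,V_\C)$, so the projectors $e_p$ lie in $J^0$. By Proposition~\ref{prop:graded}(1), they give a decomposition
\[
 V^{\gr}=\bigoplus_pV^p\qquad\text{in }\cG(S).
\]
The stalks of $V^p$ have grading $p$. We call $u_!V^p$ a \emph{cell of type $p$}. Smooth pullback preserves cells and their types.

Factor $u$ as an open immersion $S\subset\widetilde S$ followed by a proper map $\rho\colon\widetilde S\to X$, with $\widetilde S$ smooth and $D=\widetilde S\setminus S$ a simple normal crossing divisor. The comparison (S3) is natural and commutes with tensor product by a mixed Hodge structure. By~\eqref{eq:evaluation}, it takes the idempotent $e_p$ to the projector onto the Deligne extension $\cV^p$ of $J^pV$. Thus
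\begin{equation}\label{eq:cell}
 F^b\DR(u_!V^p)\simeq R\rho_*\bigl(\Omega^{\geq b-p}_{\widetilde S}(\log D)\otimes\cV^p\bigr),\qquad
 \uO^b(u_!V^p[-p])\simeq R\rho_*\bigl(\Omega^{b-p}_{\widetilde S}(\log D)\otimes\cV^p\bigr).
\end{equation}

Let $\cP^{\geq c}\subset\cG(X)$ consist of the iterated extensions of objects $u_!V^p[-k]$ with $k\geq p+c$. Define $\cP^0$ in the same way with $k=p$. By~\eqref{eq:cell},
\begin{equation}\label{eq:lower}
 \cH^q\uO^b(P)=0\qquad\text{for }P\in\cP^{\geq c},\ q<c\text{ and all }b.
\end{equation}
The next lemma shows that the obstructions to truncation are local.

\begin{lemma}\label{lem:orthogonal}
Let $A=u_!V^p[-p]$ and $P\in\cP^{\geq0}$.
\begin{enumerate}
\item We have $\Hom(A,P[m])=0$ for $m<0$.
\item A morphism $A\to P$ that vanishes \'etale locally on $X$ is zero.
\item If $P$ is built from cells on subvarieties disjoint from $S$, then $\Hom(A,P)=0$.
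\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:cell}, $F^p\DR(A)=A_\C$ is the sheaf $u_!J^pV$ placed in degree $p$. Suppose first that $P=u'_!V'^{p'}[-k']$ with $k'\geq p'$, where $u'\colon S'\hookrightarrow X$. Then $F^p\DR(P)$ lies in degrees at least $(p-p')+k'\geq p$. The realization of a morphism $\phi\colon A\to P[m]$ factors as
\[
 A_\C=F^p\DR(A)\longrightarrow F^p\DR(P)[m]\longrightarrow P_\C[m].
\]
The first arrow is zero for $m<0$. For $m=0$, it is determined by the map of sheaves
\begin{equation}\label{eq:sheafmap}
 u_!J^pV\longrightarrow\cH^pF^p\DR(P).
\end{equation}
By Proposition~\ref{prop:graded}(1), $\phi=0$ if $m<0$, or if $m=0$ and~\eqref{eq:sheafmap} vanishes. The target of~\eqref{eq:sheafmap} is zero or a subsheaf of the direct image of a vector bundle on $\widetilde S'$. It therefore embeds in the direct image of a sheaf on $S'$, and~\eqref{eq:sheafmap} vanishes when $S\cap S'=\varnothing$. This proves (1) and (3) for such $P$, and both statements pass to extensions.

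We claim that, for every $P\in\cP^{\geq0}$, a morphism $\phi\colon A\to P$ is zero if~\eqref{eq:sheafmap} is. Let $P'\to P\to P''$ be a triangle in $\cP^{\geq0}$ such that the claim holds for $P'$ and $P''$. If $\phi$ induces zero, then its composite to $P''$ vanishes, so it lifts to $\phi'\colon A\to P'$. Since $\cH^{p-1}F^p\DR(P'')=0$, the map $\cH^pF^p\DR(P')\to\cH^pF^p\DR(P)$ is injective. Hence $\phi'$ induces zero and vanishes. The claim follows, and it implies (2).
\end{proof}

\section{Hodge realizations and degeneration}\label{sec:realization}

\subsection{The truncated extension}

For a triple $X$, extend $\Q^H$ by zero from $X^\circ\setminus(B+C)$ to $X^\circ\setminus C$, and let $N_X\in\cD(X)$ be the direct image of the result. Its formation commutes with smooth pullback. Choose a resolution $\pi\colon Y\to X$ that is an isomorphism over $X^\circ$, such that $E=\pi^{-1}(X\setminus X^\circ)$ is a divisor and $D_Y=B_Y+C_Y+E$ has simple normal crossings. Here $B_Y,C_Y$ are the strict transforms. Then $N_X=\pi_*N'$, where $N'$ is the object of (S2) with $D'=B_Y$ and $D''=C_Y+E$. Therefore
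\begin{equation}\label{eq:N}
 \DR(N_X)\simeq R\pi_*\Omega^\bullet_Y(\log D_Y)(-B_Y).
\end{equation}
For every point $x$, we have
\begin{equation}\label{eq:types}
 J^pH^k(N_{X,x})=0\qquad\text{if }p>k\text{ or }p>n-r(x).
\end{equation}
Indeed, $N'$ vanishes on $B_Y$. On any other stratum $\Sigma$ of $(Y,D_Y)$, of codimension $c$, its cohomology sheaf in degree $b$ is a sum of copies of $\Q(-b)$, and it vanishes for $b>c$. The Hodge degrees of $H^m_c(\Sigma\cap\pi^{-1}(x))$ are at most $\min(m,n-c)$~\cite[8.2.4]{Del74}. Proper base change gives $p\leq\min(k,n)$ for each nonzero piece. Applying this bound to the slice in~\eqref{eq:product} gives~\eqref{eq:types}.

Now let $X$ be holonomic, with strata $u_d\colon S_d\hookrightarrow X$. By~\eqref{eq:product}, $u_d^*N_X$ is \'etale locally the pullback of an object of $\cD(\pt)$. Its cohomology sheaves $V_{d,k}=\cH^k(u_d^*N_X)$ are therefore variations of the kind considered in Section~\ref{sec:cells}.

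\begin{proposition}\label{prop:truncation}
For a holonomic triple, there is a triangle
\[
 M_X\longrightarrow N_X^{\gr}\longrightarrow Q_X,\qquad M_X\in\cP^0,\quad Q_X\in\cP^{\geq1},
\]
unique up to isomorphism. It has the following properties.
\begin{enumerate}
\item The object $M_X$ is an iterated extension of the objects $u_{d,!}V_{d,k}^k[-k]$ with $k\leq n-d$, and $Q_X$ vanishes on $X^\circ$.
\item Its formation commutes with smooth pullback.
\item The complex $\uO^p(M_X)$ has no cohomology in negative degrees, and
\[
 \cH^0\uO^p(M_X)=\pi_*\Omega^p_Y(\log D_Y)(-B_Y)\subseteq\cW^p_X .
\]
The map $d_1$ between these sheaves is the exterior derivative.
\end{enumerate}
\end{proposition}

\begin{proof}
Filter $N_X$ by its extensions by zero from the open sets $\{r\geq d\}$, and refine this filtration by the truncations on each stratum. We obtain a tower $0=N_0\to\cdots\to N_l=N_X$ whose successive cones are the objects $u_{d,!}V_{d,k}[-k]$, ordered by decreasing $d$ and then by increasing $k$. By~\eqref{eq:types}, such a cone splits in $\cG(X)$ as $A\oplus A'$, where
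\[
 A=u_{d,!}V_{d,k}^k[-k]\in\cP^0,\qquad A'=\bigoplus_{p<k}u_{d,!}V_{d,k}^p[-k]\in\cP^{\geq1}.
\]
We construct triangles $M_i\to N_i^{\gr}\to Q_i$ such that $M_i$ is an iterated extension of the objects $A$ of the first $i$ steps, and $Q_i$ is an iterated extension of the objects $A'$.

Suppose that the triangle for $i-1$ is given, and let $(d,k)$ belong to step $i$. Let $\delta\colon A\to N_{i-1}^{\gr}[1]$ be the connecting map, and let $\phi$ be its composite to $P=Q_{i-1}[1]\in\cP^{\geq0}$. We show that $\phi=0$. The restriction $u_d^*\delta$ is a component of the connecting map
\[
 V_{d,k}^{\gr}[-k]\longrightarrow(\tau^{<k}u_d^*N_X)^{\gr}[1].
\]
\'Etale locally, this is pulled back from the corresponding map for a complex of graded vector spaces, which is zero. Lemma~\ref{lem:orthogonal}(2) on $S_d$ gives $u_d^*\phi=0$. The object $P$ is extended by zero from $\{r\geq d\}$, where $S_d$ is closed. There is thus a localization triangle $P'\to P\to u_{d,!}u_d^*P$, in which $P'\in\cP^{\geq0}$ is built from cells on strata $S_{d'}$ with $d'>d$. The map $\phi$ lifts to $P'$ and vanishes by Lemma~\ref{lem:orthogonal}(3).

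It follows that $\delta$ lifts to a map $A\to M_{i-1}[1]$. Let $M_i$ be its fiber. The map from $M_i$ to the fiber of $\delta$ has cone $Q_{i-1}$, and the map from the fiber of $\delta$ to $N_i^{\gr}$ has cone $A'$. Hence the cone $Q_i$ of $M_i\to N_i^{\gr}$ is an extension of $A'$ by $Q_{i-1}$. This completes the construction.

By Lemma~\ref{lem:orthogonal}(1), $\Hom(M,Q)=\Hom(M,Q[-1])=0$ for $M\in\cP^0$ and $Q\in\cP^{\geq1}$. This gives uniqueness, and uniqueness gives (2). On $X^\circ$, the stalk cohomology of $N_X$ in degree $k$ has type $(k,k)$, so all the objects $A'$ vanish there. With~\eqref{eq:types}, this proves (1). Assertion (3) follows from~\eqref{eq:lower} and~\eqref{eq:N}.
\end{proof}

\begin{definition}\label{def:good}
A point $x$ of a holonomic triple is \emph{good} if, near $x$, every $\uO^p(M_X)$ is a reflexive sheaf placed in degree zero.
\end{definition}

This property is \'etale local by Proposition~\ref{prop:truncation}(2). For a smooth unmarked variety $S$, we have $\uO^p(M_{T\times S})=\bigoplus_b\uO^{p-b}(M_T)\boxtimes\Omega^b_S$. Thus a point of $T\times S$ is good if and only if its image in $T$ is good.

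A finitely filtered complex whose $p$th graded piece is concentrated in degree $p$, for every $p$, is isomorphic to the complex $(\cH^p\Gr^p_F,d_1)$ filtered by degree~\cite[3.1.7--3.1.8]{BBD}. Proposition~\ref{prop:truncation}(3) therefore gives
\begin{equation}\label{eq:realization}
 \DR(M_X)\simeq\cW^\bullet_X\qquad\text{if every point of $X$ is good.}
\end{equation}

\subsection{The criterion at a vertex}

We test goodness at the vertex of a cone by applying strictness on its projective closure.

\begin{proposition}\label{prop:vertex}
Let $Z$ be a holonomic cone such that every point of $Z\setminus\{v\}$ is good. Then $v$ is good if and only if it is balanced.
\end{proposition}

\begin{proof}
We may assume that $\dim Z>0$. Let $\kappa\colon Z\hookrightarrow\oZ$, and put $\oM=\kappa_*M_Z$.

\emph{The complex at infinity.} The triple $T_f$ in~\eqref{eq:infinity} is holonomic and all its points are good, because $T_f\times\Gm$ is \'etale over $Z\setminus\{v\}$. The pullback of $M_Z$ to $T_f\times\Gm$ is $M_{T_f}\boxtimes\Q^H_{\Gm}$. By the trace for this finite \'etale cover, $\oM|_{\oZ_f}$ is a direct summand of $g_*(M_{T_f}\boxtimes\iota_*\Q^H_{\Gm})$, where $\iota\colon\Gm\hookrightarrow\A^1$. Hence $\uO^p(\oM)|_{\oZ_f}$ is a direct summand of
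\[
 g_*\bigl(\cW^p_{T_f}\boxtimes\cO_{\A^1}\ \oplus\ \cW^{p-1}_{T_f}\boxtimes\Omega^1_{\A^1}(\log0)\bigr),
\]
and so it is a reflexive sheaf. By definition, $\kappa_*N_Z=N_{\oZ^*}$, and $\kappa_*Q_Z$ vanishes on $(\oZ^*)^\circ$. Thus $\uO^p(\oM)$ agrees with $\cW^p_{\oZ^*}$ in codimension one, and
\begin{equation}\label{eq:away}
 \uO^p(\oM)\simeq\cW^p_{\oZ^*}\qquad\text{on }\oZ\setminus\{v\}.
\end{equation}

If $v$ is good, this holds on all of $\oZ$. The map $d_1$ is the exterior derivative on $Z$, and therefore on $\oZ$ by torsion-freeness. Thus $\DR(\oM)\simeq\cW^\bullet_{\oZ^*}$. By Proposition~\ref{prop:graded}(2) and GAGA, the spectral sequence of $\oZ^*$ degenerates. Lemma~\ref{lem:closure}(2) shows that $v$ is balanced. From now on, assume conversely that $v$ is balanced.

\emph{Extension of forms.} We show that $\cH^0\uO^p(M_Z)=\cW^p_Z$. By Proposition~\ref{prop:truncation}(3), it suffices to prove that each homogeneous $\omega\in\Gamma^p_k$ has at most a logarithmic pole along each divisorial valuation $\nu$ that is nonnegative on $R$. Here $k\geq0$ by~\eqref{eq:balanced}. Among a finite set of homogeneous generators of $R$, choose $f$ with $\nu(f)/\deg f$ minimal. Then $\nu$ is nonnegative on $(R_f)_{\geq0}$, and the spectrum of this ring is the quotient of $T_f\times\Spec\C[t]$ by $\mu_m$, where $t=1/s$ and $m=\deg f$. An extension of $\nu$ to a component of this cover has a center on $Y_f\times\Spec\C[t]$, where $Y_f\to T_f$ is a resolution as in~\eqref{eq:N}. On the cover,
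\[
 \omega=t^k(\alpha+\beta\wedge dt/t)
\]
with $\alpha,\beta$ sections of $\cW^\bullet_{T_f}$. These are logarithmic on $Y_f$, since all points of $T_f$ are good. As $k\geq0$, the form $\omega$ is logarithmic on $Y_f\times\Spec\C[t]$ for a simple normal crossing divisor. It is then logarithmic along every divisorial valuation with a center there. Logarithmic poles can be tested after a finite extension of function fields, so $\omega$ is logarithmic along $\nu$.

\emph{Vanishing of the higher cohomology sheaves.} By the preceding step and~\eqref{eq:away}, there is a triangle
\[
 \cW^p_{\oZ^*}\longrightarrow\uO^p(\oM)\longrightarrow\tau^{\geq1}\uO^p(\oM),
\]
whose last term is supported at $v$. For $q\geq1$, it gives an exact sequence
\begin{equation}\label{eq:final}
 \mathbb H^q(\oZ,\uO^p(\oM))\longrightarrow\cH^q\uO^p(M_Z)_v\longrightarrow H^{q+1}(\oZ,\cW^p_{\oZ^*}).
\end{equation}
The right term vanishes by Lemma~\ref{lem:closure}(1). By Proposition~\ref{prop:graded}(2), the left term is the part of grading $p$ of $H^{p+q}(a_*M_Z)$, where $a\colon Z\to\pt$.

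Let $i\colon\{v\}\hookrightarrow Z$, and consider the linear transformation $a_*\to i^*$. The strata of $Z$ are $\Gm$-stable, so the sheaf underlying $u_{d,!}V_{d,k}$ is locally constant on the orbits of $\mathbb R_{>0}$. The cohomology of such a conic sheaf is its stalk at the vertex~\cite[Proposition~3.7.5]{KS90}. (A positively weighted action of $\mathbb R_{>0}$ on an affine space is topologically conjugate to the standard one.) Thus $a_*\to i^*$ is an isomorphism on $u_{d,!}V_{d,k}$, on its summands in $\cG(Z)$, and hence on $M_Z$. By Proposition~\ref{prop:truncation}(1), $H^k(i^*M_Z)$ has grading $k$. The left term of~\eqref{eq:final} therefore vanishes for $q\geq1$, and $v$ is good.
\end{proof}

\subsection{Degeneration and vanishing}

\begin{proposition}\label{prop:allgood}
If every point of a triple satisfies \textup{(a)} or \textup{(b)}, then every point is good.
\end{proposition}

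\begin{proof}
The triple is holonomic by Lemma~\ref{lem:slice}. Suppose first that $x$ satisfies (b), and work near $x$. Away from $x$, the object $M_X$ is the constant one. By (S2), the localization triangle at $i\colon\{x\}\hookrightarrow X$ gives
\[
 R\pi_*\Omega^p_Y(\log E)(-E)\longrightarrow\uO^p(M_X)\longrightarrow i_*\uO^p(i^*M_X).
\]
The first term is a sheaf by (b), and the last is a sheaf because $H^k(i^*M_X)$ has grading $k$. Thus $\uO^p(M_X)=\pi_*\Omega^p_Y(\log E)$. Its cokernel in $\cW^p_X$ embeds in $H^1_E(Y,\Omega^p_Y(\log E))$. By duality with supports~\cite[Appendix~A]{GKK10}, this group is dual to $\bigl(R^{n-1}\pi_*\Omega^{n-p}_Y(\log E)(-E)\bigr)_x$, which vanishes since $n\geq2$. Hence $x$ is good.

For the remaining points, we use descending induction on $d=r(x)$. Take a chart at $x$ with balanced vertex, and write it as $Z'\times\A^d$ by Lemma~\ref{lem:slice}. The cone $Z'$ is holonomic and its vertex $v'$ is balanced. For $z\neq v'$, the point $(z,0)$ has a common \'etale neighborhood with a point of $X$ at which $r>d$. By induction, $z$ is good. Proposition~\ref{prop:vertex} shows that $v'$ is good, and so is $x$.
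\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:degeneration} and~\ref{thm:realization}]
Proposition~\ref{prop:allgood} and~\eqref{eq:realization} give the realization. If $X$ is proper, the analytic spectral sequence degenerates by Proposition~\ref{prop:graded}(2). It agrees with the algebraic one from $E_1$ onward by GAGA.

Now let $X$ be projective and $L$ ample. The object $u_{d,!}V_{d,k}[d]$ has perverse cohomology only in degrees $\leq0$. By (S4),
\[
 \mathbb H^i\bigl(X,\Gr^p_F\DR(u_{d,!}V_{d,k}[-k])\otimes L\bigr)=0\qquad\text{for }i>d+k.
\]
The same holds for its summands in $\cG(X)$. Since $d+k\leq n$ in Proposition~\ref{prop:truncation}(1), we obtain $\mathbb H^i(X,\cW^p_X[-p]\otimes L)=0$ for $i>n$.
\end{proof}

\section{Finite quotients, optimality and examples}\label{sec:sharp}

\subsection{The largest class}

A finite group acting on a conical germ need not preserve a given grading. We first find one that it does preserve.

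\begin{lemma}\label{lem:equivariant}
Let a finite group $G$ act on a conical triple and fix a point $x$. Then there is a chart $\Spec R$ at $x$ with a graded action of $G$ and a marked equivariant isomorphism $\widehat R\simeq\widehat\cO_{X,x}$.
\end{lemma}

\begin{proof}
Let $(\widehat\cO,\fm)$ be the completed local ring. The derivations that preserve $\fm$ and the ideals of $B$ and $C$ induce a Lie algebra $\mathfrak g\subseteq\mathfrak{gl}(\fm/\fm^2)$ normalized by $G$. A chart gives a cocharacter $\lambda$ of $\mathrm{GL}(\fm/\fm^2)$ with positive weights and with derivative in $\mathfrak g$. The $G$-conjugates of its image generate a connected algebraic group, whose Lie algebra is generated by their Lie algebras and so lies in $\mathfrak g$. Let $\Lambda$ be the product of this group with the image of $G$.

By Mostow's theorem~\cite{Mos56}, the image of $G$ lies in a maximal reductive subgroup $\Lambda'\subseteq\Lambda$, and a conjugate of $\lambda$ lies in a maximal torus $T\subseteq\Lambda'$. Let $\lambda'$ be the sum of the translates of this cocharacter under $N_{\Lambda'}(T)/T$. It has positive weights. It is invariant under the Weyl group, so it is central in the identity component of $\Lambda'$. It also commutes with $N_{\Lambda'}(T)$, which meets every component. Thus $\lambda'$ commutes with $G$.

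Lift the derivative of $\lambda'$ to a derivation preserving the three ideals, and average over $G$. The resulting invariant derivation $\xi$ has integer eigenvalues $\geq i$ on $\fm^i/\fm^{i+1}$. Its generalized eigenspaces on the quotients $\widehat\cO/\fm^i$ give a decomposition $\widehat\cO=\prod_{k\geq0}R_k$, with $R_0=\C$ and $R_kR_l\subseteq R_{k+l}$. This decomposition is compatible with $G$ and with the ideals of $B$ and $C$. The algebra $R=\bigoplus R_k$ is generated by homogeneous lifts of a basis of $\fm/\fm^2$, and its completion is $\widehat\cO$. It defines a triple near the vertex, and hence everywhere by homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $X$ is balanced, all its points are good by Proposition~\ref{prop:allgood}. Every chart is then holonomic with all its points good, so its vertex is balanced by Proposition~\ref{prop:vertex}. Thus (1) and (2) are equivalent. Lemma~\ref{lem:closure}(2) shows that (3) implies (1).

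The class of balanced triples is local. Let $G$ act on an affine balanced triple $X$, and let $G_x$ be the stabilizer of a point. Take a $G_x$-equivariant chart $Z$ from Lemma~\ref{lem:equivariant}. Its vertex is balanced by (2). The cone $Z/G_x$ is a chart of $X/G$. Its forms and their local cohomology are the invariants of those of $Z$, so its vertex is balanced. Hence the class is stable under finite quotients. By Theorem~\ref{thm:degeneration}, it has all three stated properties.

Let $\mathcal S$ be any local class of conical triples that is stable under finite quotients, and let $Z$ be a chart of a member. We claim that $\oZ\in\mathcal S$. By locality, $\mathcal S$ contains $Z$ and $T_f\times\Gm$. By translation in the last coordinate, it contains $T_f\times\A^1$, with $\A^1$ unmarked. It then contains the quotients $\oZ_f$ in~\eqref{eq:infinity}, and the claim follows. For the class of balanced triples, the claim and Theorem~\ref{thm:degeneration} show that (1) implies (3). If degeneration holds on all proper members of $\mathcal S$, the claim shows that every member satisfies (3) and is therefore balanced.
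\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Products of balanced triples are balanced by the K\"unneth formula, and finite quotients were treated above.

(1) We use the method of multiplication maps~\cite{Fuj08,KT23}. Every point has a chart that is an affine toric variety with a fixed point, graded by an interior lattice point of its cone. Squaring on the torus extends to a finite endomorphism. It doubles weights and preserves $B$, $C$ and $v$ under reduced inverse image. By the trace splitting of Section~\ref{sec:forms}, pullback gives injections
\[
 \Gamma^p_k\hookrightarrow\Gamma^p_{2k},\qquad H^q_v(\Gamma^p)_k\hookrightarrow H^q_v(\Gamma^p)_{2k}.
\]
The weights of a finitely generated graded module are bounded below, and those of its local cohomology are bounded above. This gives~\eqref{eq:balanced}.

(2) and (3) Let $S$ be the base, of positive dimension, and let $L$ be the polarization. The complement of the vertex is a $\Gm$-torsor over $S$, so it is toroidal. The weight-$k$ part of the direct image of $\cW^p$ on $S$ is an extension of $\cW^{p-1}_S\otimes L^k$ by $\cW^p_S\otimes L^k$. By reflexivity, $H^0_v(\Gamma^p)=H^1_v(\Gamma^p)=0$. The vertex is therefore balanced as soon as
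\[
 H^0(S,\cW^p_S\otimes L^{-k})=0=H^q(S,\cW^p_S\otimes L^k)\qquad\text{for all }p\text{ and all }k,q>0.
\]
In (2), this follows from Serre vanishing and duality. In (3), the second equality is Bott vanishing, and the first follows from it by Serre duality.

(4) A chart at a singular point of $C$ is $\A^3$ with a weighted homogeneous Du Val surface. Since $H^1(\A^3\setminus\{0\},\Omega^p)=0$, the residue sequence on $\A^3\setminus\{0\}$ gives an exact sequence of graded modules
\[
 0\longrightarrow\Gamma(\A^3,\Omega^p)\longrightarrow\Gamma^p\longrightarrow\Gamma(C,\Om{p-1}{C}{0}{0})\longrightarrow0 .
\]
The unmarked cones $\A^3$ and $C$ have balanced vertices by Theorem~\ref{thm:sharp}, because $C$ is a finite quotient of $\A^2$. Hence the middle term satisfies~\eqref{eq:balanced}.

Finally, let $(X,B+C)$ be a log canonical surface pair. Near a point of $B+C$, the index-one cover of $K_X+B+C$ is a toroidal triple by the classification in~\cite[Theorem~4.15]{KM98}. Such a point satisfies (a), as does a smooth point outside the boundary. A singular point $x$ outside the boundary is Du Bois~\cite{KK10}, so $R^1\pi_*\cO_Y(-E)_x=0$. Also $R^1\pi_*\omega_Y=0$ by Grauert--Riemenschneider vanishing. The analytic spectral sequence with $E_1^{p,q}=R^q\pi_*\Omega^p_Y(\log E)(-E)_x$ converges to zero, since $\Omega^\bullet_Y(\log E)(-E)$ is exact along $E$. The two vanishings show that $E_1^{1,1}=E_\infty^{1,1}=0$. Thus $x$ satisfies (b), and Theorem~\ref{thm:degeneration} applies.
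\end{proof}

\begin{example}\label{ex:nonlocal}
No local condition characterizes degeneration for an individual triple. Take $X=\mathbb P^2$ and $B=0$. Let $C$ be a curve of degree $d$ whose only singularity is an ordinary triple point. The chart there is $(\A^2,!0,*\{x^3+y^3=0\})$. Its vertex is not balanced, because the logarithmic form $(x\,dy-y\,dx)/(x^3+y^3)$ has weight $-1$. For $d=3$, the triple is the projective closure of this chart, so degeneration fails by Lemma~\ref{lem:closure}.

Now let $d=5$. The sheaves $\cW^0_X=\cO$ and $\cW^2_X=\cO(2)$ have no higher cohomology. Thus the only differential that could be nonzero has source $H^0(\cW^1_X)$. With $\mathcal J$ the Jacobian ideal of $C$, there is an exact sequence
\[
 0\longrightarrow(\cW^1_X)^\vee\longrightarrow\cO(1)^{\oplus3}\longrightarrow\mathcal J(5)\longrightarrow0 .
\]
By Serre duality, $H^0(\cW^1_X)$ is dual to $H^2((\cW^1_X)^\vee(-3))=H^1(\mathcal J(2))$. This group vanishes, since $\mathcal J$ contains the cube of the maximal ideal of the triple point and conics realize all $2$-jets there. Hence the spectral sequence degenerates for $d=5$, although the singularities are the same as for $d=3$.
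\end{example}

\end{document}
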